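\documentclass{amsproc}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathrm i}
\newcommand{\E}{\mathrm e}
\newcommand{\diff}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Herglotz-Nevanlinna functions]{A dimension-free integral representation for Herglotz-Nevanlinna functions in finitely and infinitely many variables}
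\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The integral representation of Luger and Nedic is extended to Herglotz-Nevanlinna functions in infinitely many variables. It is also given a new kernel, which has positive imaginary part and satisfies the one-variable bound in every dimension, up to an arbitrarily small loss. We determine exactly where the original kernel converges, where some kernel exists, and where the representing integrals converge. These three ranges correspond to $\ell^2$, $c_0$ and $\ell^\infty$.
\end{abstract}

\maketitle

\section{Introduction}

A Herglotz-Nevanlinna function maps a product of upper half-planes holomorphically into the closed upper half-plane. In one variable, such functions are described by Nevanlinna's integral formula. For $n$ variables, $n$ finite, Luger and Nedic \cite[Theorem 4.1]{LN} showed that they are precisely the functions
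\begin{equation}\label{eq:LN}
q(z)=a+\sum_{j=1}^n b_jz_j+\int_{\R^n}K_n(z,t)\diff\rho(t).
\end{equation}
Here $a\in\R$, $b_j\geq0$, the kernel $K_n$ is given in \eqref{eq:K}, and $\rho$ is a finite positive measure satisfying the Nevanlinna condition \eqref{eq:Nev}. Their theorem followed work of Vladimirov \cite{V} and rests on the polydisk formula of \cite{KP,VD}. Since then, the measures have been characterized through their Fourier transforms \cite{NS}, the formula has been carried over to a class of symmetric Siegel domains \cite{Ca}, and operator representations have been studied \cite{AN}.

Formula \eqref{eq:LN} deteriorates as $n$ grows. At $z=(2\I,\dots,2\I)$, for instance, the integral is bounded by a fixed multiple of $\rho(\R^n)$. We will see that the integral of $|K_n|$ is exponentially larger, for \emph{every} admissible $\rho\neq0$. Moreover, $\Im K_n$ changes sign as soon as $n\geq2$.

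Our main result, Theorem \ref{thm:main}, is a representation for the whole range $1\leq n\leq\infty$. Write $w_j=(z_j-\I)/(z_j+\I)$.
\begin{itemize}
\item[(1)] On the full domain $\sup|w_j|<1$, the class is characterized by \eqref{eq:LN}, with the integral replaced by $\lim_N\int K_N\diff\rho$. No continuity in the product topology is assumed, only measurability.
\item[(2)] If $w_j\to0$, in particular if $n$ is finite, this limit is the absolutely convergent integral of an explicit kernel $L_s$. For any $s$ with $\sup|w_j|<s<1$, we have
\[
\Im L_s>0\qquad\text{and}\qquad\int_{\R^n}|L_s|\diff\rho\leq\frac{1+s}{1-s}\,\rho(\R^n).
\]
\item[(3)] If $\sum|w_j|^2<\infty$, the kernels $K_N$ themselves converge.
\end{itemize}
All three ranges are exact, and the constant in (2) is optimal. The kernel $L_s$ is not holomorphic in $z$ in general, and we prove that no kernel with a dimension-free bound can be. One would like an absolutely convergent representation on the full domain. We show that none exists, on any measure space, if the measure is to depend additively on $q$.

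The closest earlier work on the infinite polydisk is that of Cole and Gamelin \cite{CG}. They found that $\ell^2$ and $c_0$ are the thresholds for representing measures with a density in $L^p$, $1<p<\infty$, and in $L^1$, respectively, with respect to Haar measure. S{\o}vik \cite{So} recently constructed bounded Jensen densities at the points of $\ell^2$, using weights invariant under the diagonal rotation. Poisson integrals of general measures at points of $\ell^1$ are treated in \cite{AOS}. In our problem one kernel has to be integrable against all Nevanlinna measures at once, including the singular ones. We achieve this by dominating the kernels by rotation-invariant functions, on which all these measures agree up to their mass.

Section \ref{sec:2} collects notation and known tools. The kernels are studied in Section \ref{sec:3}, and the representation is proved in Section \ref{sec:4}. Section \ref{sec:5} contains the optimality results.

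\section{Notation and prerequisites}\label{sec:2}

Throughout, $n$ is a positive integer or $\infty$. Vectors have $n$ entries, and $\|w\|:=\sup_j|w_j|$. The word Borel always refers to the product topology. The map
\[
\varphi(z):=\frac{z-\I}{z+\I}
\]
takes the upper half-plane $\C^+$ onto $\D$ and $\R$ onto $\T\setminus\{1\}$. We apply it entrywise and write $w=\varphi(z)$ and $\zeta=\varphi(t)$. Let $B:=\{w:\|w\|<1\}$ and
\[
\Omega:=\varphi^{-1}(B)=\{z:\ \sup\nolimits_j|z_j|<\infty,\ \inf\nolimits_j\Im z_j>0\}.
\]
We also put $\Omega_0:=\varphi^{-1}(B\cap c_0)$ and $\Omega_2:=\varphi^{-1}(B\cap\ell^2)$. For finite $n$, all three sets equal $(\C^+)^n$. The finitely supported vectors form the space $c_{00}$. Replacing the entries of $w$ beyond the $N$-th by zero gives $w^{(N)}$, and $z^{(N)}:=\varphi^{-1}(w^{(N)})$.

\begin{definition}
A \emph{Herglotz-Nevanlinna function in $n$ variables} is a Borel function $q\colon\Omega\to\C$ that is holomorphic with respect to the supremum norm and satisfies $\Im q\geq0$.
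\end{definition}

The Borel condition is automatic for finite $n$. Its role for $n=\infty$ is explained in Remark \ref{rem:Borel}.

Multi-indices $\alpha$ have integer entries, finitely many of them non-zero. We call $\alpha$ \emph{mixed} if it has both a positive and a negative entry. A finite positive Borel measure $\nu$ on $\T^n$ is an \emph{RP-measure} if $\hat\nu(\alpha):=\int\bar\zeta^\alpha\diff\nu$ vanishes for every mixed $\alpha$. Its mass is denoted by $|\nu|$. A finite positive Borel measure $\rho$ on $\R^n$ is a \emph{Nevanlinna measure} if its image $\varphi_*\rho$ is an RP-measure, that is, if
\begin{equation}\label{eq:Nev}
\int_{\R^n}\prod_j\Big(\frac{t_j-\I}{t_j+\I}\Big)^{\alpha_j}\diff\rho(t)=0\qquad\text{for all mixed }\alpha.
\end{equation}
Normalized Haar measure is written $m$ on $\T^n$ and $\mathrm d\lambda$ on $\T$. For $w\in B\cap c_{00}$, the Cauchy and Poisson kernels are
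\[
C_w(\zeta):=\prod_j\frac1{1-w_j\bar\zeta_j},\qquad P_w(\zeta):=\prod_j\frac{1-|w_j|^2}{|\zeta_j-w_j|^2}.
\]

\begin{theorem}[Kor\'anyi and Puk\'anszky \cite{KP}]\label{thm:KP}
Let $n$ be finite. A function $F$ on $\D^n$ is holomorphic with $\Re F\geq0$ if and only if
\[
F(w)=\I c+\int_{\T^n}(2C_w-1)\diff\nu
\]
for some $c\in\R$ and some RP-measure $\nu$. The pair $(c,\nu)$ is unique, and $\Re F(w)=\int P_w\diff\nu$.
\end{theorem}

We need three further known facts and include their short proofs. The first underlies the slice decomposition of pluriharmonic measures, cf.\ \cite{AD}. Call a function $f$ on $\T^n$ \emph{invariant} if $f(\lambda\zeta)=f(\zeta)$ for all $\lambda\in\T$.

\begin{lemma}\label{lem:inv}
If $\nu$ is an RP-measure and $f\geq0$ is an invariant Borel function, then $\int f\diff\nu=|\nu|\int f\diff m$.
\end{lemma}

\begin{proof}
Averaging $\nu$ over the rotations $\zeta\mapsto\lambda\zeta$ does not change $\int f\diff\nu$. It annihilates the Fourier coefficients with $\sum\alpha_j\neq0$ and keeps the others. A non-zero $\alpha$ with $\sum\alpha_j=0$ is mixed, so the average equals $|\nu|m$.
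\end{proof}

The second is due to Bogdanowicz \cite{Bo} and Pe{\l}czy\'nski \cite{Pe}. The averaging in its proof comes from \cite{AG}.

\begin{lemma}\label{lem:BP}
Let $p$ be a homogeneous polynomial on $c_{00}$ that is bounded on the closed unit ball. Then $p(x)-p(x^{(N)})\to0$ uniformly on that ball.
\end{lemma}

\begin{proof}
We use induction on the degree $d$, the case $d=0$ being trivial. Take disjointly supported vectors $x_1,\dots,x_M$ in the unit ball, and multiply them by unimodular constants so that $p(x_l)\geq0$. The average of $p(\sum\omega_lx_l)$ over all choices of $d$-th roots of unity $\omega_l$ is $\sum p(x_l)$. Hence $\sum|p(x_l)|\leq\sup_{\|x\|\leq1}|p(x)|$.

Given $\varepsilon>0$, there is therefore an $N_0$ such that $|p|\leq\varepsilon$ at all vectors of the unit ball whose first $N_0$ entries vanish. Split $x=(x',y)$ after the $N_0$-th entry. Then
\[
p(x)=p(0,y)+\sum_{\alpha\neq0}(x')^\alpha p_\alpha(y).
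\]
The sum is finite, and the $p_\alpha$ are homogeneous of degree less than $d$ and bounded by Cauchy's estimates. By induction, $\limsup_N\sup_x|p(x)-p(x^{(N)})|\leq2\varepsilon$.
\end{proof}

The third goes back to Christensen \cite{Ch}.

\begin{lemma}\label{lem:Ch}
A Borel linear functional $\Lambda$ on $\ell^\infty$ that vanishes on $c_{00}$ is zero.
\end{lemma}

\begin{proof}
Fix $y\in\ell^\infty$. The Borel function $\epsilon\mapsto\Lambda((\epsilon_jy_j)_j)$ on $\{0,1\}^\N$ is unaffected by changing finitely many $\epsilon_j$. By the topological zero-one law \cite[Theorem 8.47]{Ke}, it equals a constant $c$ on a comeager set $Z$.

Let $l\in\{2,3\}$. The $l$ maps sending $x\in\{1,\dots,l\}^\N$ to the indicators of its level sets are continuous and open. Hence, for some $x$, all $l$ indicators lie in $Z$, and adding them gives $\Lambda(y)=lc$. Thus $\Lambda(y)=2c=3c$, and $\Lambda(y)=0$.
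\end{proof}

\section{The kernels $K_N$ and $L_s$ and their properties}\label{sec:3}

For $z\in(\C^+)^n$ and $t\in\R^n$, define
\begin{equation}\label{eq:K}
K_N(z,t):=\I\Big(2\prod_{j\leq N}\frac{(z_j+\I)(t_j-\I)}{2\I(t_j-z_j)}-1\Big)=\I\big(2C_{w^{(N)}}(\zeta)-1\big).
\end{equation}
If $n$ is finite, $K_N$ means $K_n$ for $N\geq n$. Given an RP-measure $\nu$, put
\[
F_\nu(w):=\int_{\T^n}(2C_w-1)\diff\nu,\qquad w\in B\cap c_{00}.
\]
Marginals of RP-measures are RP-measures, so Theorem \ref{thm:KP} gives $\Re F_\nu(w)=\int P_w\diff\nu\geq0$. We first extend $F_\nu$ to all of $B$. For bounded functions, an extension of this kind is provided by \cite{DG}.

\begin{lemma}\label{lem:ext}
The limit $F_\nu(w):=\lim_NF_\nu(w^{(N)})$ exists uniformly on $\{\|w\|\leq r\}$ for every $r<1$. It is a holomorphic Borel function on $B$ with $\Re F_\nu\geq0$.
\end{lemma}

\begin{proof}
On $B\cap c_{00}$ we have $F_\nu=|\nu|+\sum_{d\geq1}p_d$, with $p_d$ homogeneous of degree $d$. Carath\'eodory's coefficient inequality for $\lambda\mapsto F_\nu(\lambda x)$ shows that $|p_d(x)|\leq2|\nu|$ when $\|x\|\leq1$. Let $\varepsilon_d(N)\leq4|\nu|$ be the supremum of $|p_d(x)-p_d(x^{(N)})|$ over such $x$. For $M>N$ and $\|w\|\leq r$,
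\[
|F_\nu(w^{(M)})-F_\nu(w^{(N)})|\leq\sum_{d\geq1}r^d\varepsilon_d(N),
\]
which tends to $0$ by Lemma \ref{lem:BP}. The remaining properties pass to the limit.
\end{proof}

The next proposition describes the size of the original kernel.

\begin{proposition}\label{prop:K}
Let $\rho$ be a Nevanlinna measure.
\begin{itemize}
\item[(a)] If $z\in\Omega_2$, then $K_N(z,\cdot)$ converges $\rho$-almost everywhere and in $L^p(\rho)$ for every $p<\infty$.
\item[(b)] For every $z\in(\C^+)^n$ and every $N$,
\[
\int_{\R^n}|K_N(z,t)|\diff\rho(t)\geq\Big(\frac13\prod_{j\leq N}\Big(1+\frac{|w_j|^2}4\Big)-1\Big)\rho(\R^n).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $\nu=\varphi_*\rho$.

(a) We have $C_{w^{(N)}}=\exp(S_N+E_N)$, where $S_N=\sum_{j\leq N}w_j\bar\zeta_j$. The remainder $E_N$ converges uniformly, since its terms are bounded by $|w_j|^2/(1-\|w\|)$. With respect to $m$, the terms of $S_N$ are independent, have mean zero and have moduli $|w_j|$. Hence $S_N$ converges $m$-almost everywhere. By the inequalities of Hoeffding and Doob, $S^*:=\sup_N|S_N|$ satisfies $\E^{S^*}\in L^p(m)$ for all $p<\infty$.

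Both $S^*$ and the indicator of the set of divergence are invariant. By Lemma \ref{lem:inv}, the same two conclusions hold with $\nu$ in place of $m$. Dominated convergence completes the proof.

(b) For $u,v\in B\cap c_{00}$, multiply the identities
\[
\frac{1-u_j\bar v_j}{(1-u_j\bar\zeta_j)(1-\bar v_j\zeta_j)}=\sum_{l\geq0}u_j^l\bar\zeta_j^l+\sum_{l\geq1}\bar v_j^l\zeta_j^l
\]
and integrate. The mixed terms disappear, which leaves
\begin{equation}\label{eq:gram}
\int C_u\overline{C_v}\diff\nu=\frac{F_\nu(u)+\overline{F_\nu(v)}}2\prod_j\frac1{1-u_j\bar v_j}.
\end{equation}
We may assume that $w=w^{(N)}$. Take $v=w/2$. Since $\frac{1-x/2}{1-x}=\frac12+\frac12\cdot\frac1{1-x}$, we have $C_w/C_v=2^{-N}\sum_AC_{w_A}$. Here $A$ runs through the subsets of $\{1,\dots,N\}$, and $w_A$ is $w$ with the entries outside $A$ set to zero. The function $\overline{C_v}/C_v$ is unimodular, so \eqref{eq:gram} yields
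\begin{align*}
\int|C_w|\diff\nu&\geq2^{-N}\sum_A\Re\int C_{w_A}\overline{C_v}\diff\nu\\
&\geq\frac{\Re F_\nu(v)}2\,2^{-N}\sum_A\prod_{j\in A}\frac1{1-|w_j|^2/2}
\geq\frac{\Re F_\nu(v)}2\prod_{j\leq N}\Big(1+\frac{|w_j|^2}4\Big).
\end{align*}
Harnack's inequality for $\lambda\mapsto\Re F_\nu(\lambda w)$ gives $\Re F_\nu(v)\geq|\nu|/3$, and (b) follows.
\end{proof}

To go beyond $\ell^2$, we construct a substitute for the Poisson kernel. Fix $v\in B\cap c_0$ and sort its non-zero entries into the finite blocks
\[
I_k:=\{j:\ 4^{-k-1}<|v_j|\leq4^{-k}\},\qquad k\geq0.
\]
Empty blocks are omitted from all sums and products. Let $v[k]$ be $v$ with the entries outside $I_k$ set to zero, and put
\[
s_k:=\|v[k]\|^{1/2},\qquad c_k:=\frac{1-s_k}{1+s_k},\qquad \gamma_k:=\frac1{c_k}-c_k.
\]
Then $s_k<1$ and $s_k\leq2^{-k}$. Hence $\sum\gamma_k<\infty$ and $\sum(1-c_k)<\infty$, and $v[k]/s_k\in B$. Define
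\begin{equation}\label{eq:Pik}
\Pi_k(v,\zeta):=c_k+\int_\T\Big(\frac{1-s_k^2}{|\lambda-s_k|^2}-c_k\Big)P_{\lambda v[k]/s_k}(\zeta)\diff\lambda.
\end{equation}
The bracket takes values in $[0,\gamma_k]$. Thus we have split off the uniform part of the harmonic measure of $s_k$, which carries almost all the mass when $k$ is large, and replaced its contribution by a constant. Therefore
\begin{equation}\label{eq:squeeze}
c_k\leq\Pi_k\leq1+\gamma_kA_k,\qquad\text{where}\quad A_k(\zeta):=\int_\T P_{\lambda v[k]/s_k}(\zeta)\diff\lambda.
\end{equation}
Let $D:=\prod_k(1+\gamma_kA_k)$. Where $D<\infty$, \eqref{eq:squeeze} shows that $\sum|\Pi_k-1|<\infty$, and we define
\[
\Pi(v,\zeta):=\prod_k\Pi_k(v,\zeta).
\]
Where $D=\infty$, we put $\Pi(v,\zeta):=1$. In both cases $0<\prod_kc_k\leq\Pi\leq D$. The blocks, the constants and $D$ do not change when $v$ is multiplied by $\lambda\in\T$.

\begin{proposition}\label{prop:Pi}
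For every $v\in B\cap c_0$ and every RP-measure $\nu$,
\[
\int_{\T^n}\Pi(v,\zeta)\diff\nu(\zeta)=\Re F_\nu(v).
\]
\end{proposition}

\begin{proof}
The functions $A_k$ are invariant, depend on disjoint sets of variables, and satisfy $\int A_k\diff m=1$. By Lemma \ref{lem:inv} and monotone convergence,
\begin{equation}\label{eq:D}
\int D\diff\nu=|\nu|\int D\diff m=|\nu|\prod_k(1+\gamma_k)<\infty.
\end{equation}

Next, $\int\Pi_k\diff m=1$. If $\alpha\geq0$ is supported in $I_k$ and has degree $d\geq1$, then
\[
\int\Pi_k\,\zeta^\alpha\diff m=\frac{v^\alpha}{s_k^d}\int_\T\Big(\frac{1-s_k^2}{|\lambda-s_k|^2}-c_k\Big)\lambda^d\diff\lambda=v^\alpha.
\]
So $\Pi_0\cdots\Pi_M$ and $P_{v[0]+\dots+v[M]}$ have the same Fourier coefficients at all $\alpha\leq0$. Both are real, so their coefficients agree at every non-mixed $\alpha$. Both are also smooth functions of finitely many variables. Since $\nu$ is an RP-measure, it follows that
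\[
\int\Pi_0\cdots\Pi_M\diff\nu=\Re F_\nu(v[0]+\dots+v[M]).
\]
Let $M\to\infty$. On the left, \eqref{eq:squeeze} and \eqref{eq:D} allow dominated convergence. On the right, the argument tends to $v$ in norm.
\end{proof}

We can now define the new kernel. For $z\in\Omega_0$, $\|w\|<s<1$ and $t\in\R^n$, let
\begin{equation}\label{eq:L}
L_s(z,t):=\I\int_\T\frac{\lambda+s}{\lambda-s}\,\Pi\Big(\frac{\lambda w}s,\varphi(t)\Big)\diff\lambda.
\end{equation}
The integrand is bounded in $\lambda$ for each $t$, so $L_s$ is finite everywhere.

\begin{proposition}\label{prop:L}
We have $\Im L_s>0$. If $\rho$ is a Nevanlinna measure and $\nu=\varphi_*\rho$, then
\[
\int_{\R^n}|L_s(z,t)|\diff\rho(t)\leq\frac{1+s}{1-s}\,\rho(\R^n),\qquad\int_{\R^n}L_s(z,t)\diff\rho(t)=\I F_\nu(w).
\]
\end{proposition}

\begin{proof}
The first claim holds because $\Pi$ and $\Re\frac{\lambda+s}{\lambda-s}$ are positive. The function $h(\lambda):=F_\nu(\lambda w/s)$ is holomorphic near $\overline\D$, and $h(0)=|\nu|$. By Proposition \ref{prop:Pi},
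\[
\int_\T\int_{\T^n}\Pi(\lambda w/s,\zeta)\diff\nu(\zeta)\diff\lambda=\int_\T\Re h\diff\lambda=|\nu|.
\]
This gives the bound and justifies Fubini's theorem. By the Schwarz formula, the integral of $L_s$ equals $\I\int_\T\frac{\lambda+s}{\lambda-s}\Re h(\lambda)\diff\lambda=\I h(s)=\I F_\nu(w)$.
\end{proof}

\begin{remark}
For $n=1$, formula \eqref{eq:Pik} gives $\Pi(v,\cdot)=P_v$, so $L_s=K_1$ is Nevanlinna's kernel. For any finite $n$, the ordinary Poisson kernel could be used in \eqref{eq:L}. The blocks are needed for the passage to $n=\infty$.
\end{remark}

\section{The main theorem}\label{sec:4}

We are ready for the representation.

\begin{theorem}\label{thm:main}
Let $1\leq n\leq\infty$. A function $q\colon\Omega\to\C$ is a Herglotz-Nevanlinna function if and only if
\begin{equation}\label{eq:main}
q(z)=a+\sum_jb_jz_j+\lim_{N\to\infty}\int_{\R^n}K_N(z,t)\diff\rho(t),\qquad z\in\Omega,
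\end{equation}
where $a\in\R$, $b_j\geq0$, $\sum b_j<\infty$, and $\rho$ is a Nevanlinna measure. The data $(a,b,\rho)$ are unique, and the limit is uniform on $\{\|w\|\leq r\}$ for each $r<1$. In addition, the following hold.
\begin{itemize}
\item[(i)] If $z\in\Omega_0$ and $\|w\|<s<1$, then
\begin{equation}\label{eq:mainL}
q(z)=a+\sum_jb_jz_j+\int_{\R^n}L_s(z,t)\diff\rho(t),
\end{equation}
where $\Im L_s>0$ and $\int|L_s(z,t)|\diff\rho(t)\leq\frac{1+s}{1-s}\rho(\R^n)$.
\item[(ii)] If $z\in\Omega_2$, then $K_N(z,\cdot)$ converges $\rho$-almost everywhere and in $L^p(\rho)$ for all $p<\infty$. The limit in \eqref{eq:main} may then be taken under the integral sign.
\end{itemize}
\end{theorem}

\begin{remark}
For finite $n$, put $\mathrm d\mu=\pi^n\prod(1+t_j^2)\diff\rho$. Finiteness of $\rho$ is then the growth condition of \cite{LN}, and \eqref{eq:Nev} is the Nevanlinna condition in the form \cite[Theorem 5.1(c)]{LN}. Thus \eqref{eq:main} contains \cite[Theorem 4.1]{LN}, which is not used in the proof.
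\end{remark}

\begin{proof}
We first work on $B$ and then return to $\Omega$.

\emph{Step 1: The boundary measure.} Let $q$ be a Herglotz-Nevanlinna function, $F:=-\I\,q\circ\varphi^{-1}$ and $c:=\Im F(0)$. Theorem \ref{thm:KP}, applied to the restriction of $F$ to $\D^N$, gives an RP-measure $\nu_N$ on $\T^N$. By uniqueness, $\nu_N$ is the marginal of $\nu_{N+1}$. Kolmogorov's theorem provides a unique measure $\nu$ on $\T^n$ with these marginals. It is an RP-measure, and $G:=F-\I c-F_\nu$ vanishes on $B\cap c_{00}$.

\emph{Step 2: $G$ vanishes on $B$.} Only $n=\infty$ needs an argument. By Lemma \ref{lem:ext}, $G$ is holomorphic and Borel, and $G(0)=0$. Its homogeneous Taylor polynomials
\[
G_d(w)=\int_\T G(\lambda w)\lambda^{-d}\diff\lambda,\qquad d\geq1,
\]
are pointwise limits of Riemann sums, hence Borel on $B$. By homogeneity they are Borel on $\ell^\infty$. By polarization, the symmetric $d$-linear form of $G_d$ is Borel in each argument, and it vanishes when all arguments lie in $c_{00}$. Applying Lemma \ref{lem:Ch} to one argument at a time shows that the form is zero. Hence $G=0$.

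Together with Lemma \ref{lem:ext}, this proves that
\begin{equation}\label{eq:bij}
(a,\nu)\longmapsto a+\I F_\nu\circ\varphi
\end{equation}
is a bijection from the pairs consisting of a real number and an RP-measure onto the Herglotz-Nevanlinna functions.

\emph{Step 3: The mass at infinity.} Let $\sigma_j$ be the product of the point mass at $1$ in the $j$-th variable and Haar measure in the others. It is an RP-measure, and
\[
\I F_{\sigma_j}(w)=\I\,\frac{1+w_j}{1-w_j}=z_j.
\]
Given an RP-measure $\nu$, let $\tau_j$ be its restriction to $\{\zeta_j=1\}$ and $b_j:=|\tau_j|$. With $e_j$ the $j$-th unit vector, dominated convergence gives, for either sign,
\[
\hat\tau_j(\alpha)=\lim_{M\to\infty}\frac1M\sum_{l=1}^M\hat\nu(\alpha\pm le_j).
\]
If $\alpha_k\neq0$ for some $k\neq j$, choose the sign opposite to that of $\alpha_k$. Then $\alpha\pm le_j$ is mixed for large $l$, so $\hat\tau_j(\alpha)=0$. Otherwise $\hat\tau_j(\alpha)=b_j$. Therefore $\tau_j=b_j\sigma_j$.

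In particular, the sets $\{\zeta_j=1\}$ intersect pairwise in $\nu$-null sets. The restriction of $\nu$ to their union is thus $\sum b_j\sigma_j$, and $\sum b_j\leq|\nu|$. What remains is an RP-measure carried by $(\T\setminus\{1\})^n$. Consequently,
\begin{equation}\label{eq:split}
\nu=\sum_jb_j\sigma_j+\varphi_*\rho
\end{equation}
defines a bijection between RP-measures $\nu$ and pairs $(b,\rho)$ as in the theorem.

\emph{Step 4: Conclusion.} By \eqref{eq:split} and \eqref{eq:K},
\[
\I F_\nu(w^{(N)})=\sum_jb_jz_j^{(N)}+\int_{\R^n}K_N(z,t)\diff\rho(t).
\]
Let $N\to\infty$. On $\{\|w\|\leq r\}$, the sum converges uniformly to $\sum b_jz_j$. The integral converges uniformly to $\I F_{\varphi_*\rho}(w)$ by Lemma \ref{lem:ext}. Hence the right-hand side of \eqref{eq:main} is $a+\I F_\nu(w)$. The equivalence and the uniqueness now follow from the bijections \eqref{eq:bij} and \eqref{eq:split}. Statement (i) is Proposition \ref{prop:L}, and (ii) is Proposition \ref{prop:K}(a).
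\end{proof}

\begin{remark}\label{rem:Borel}
The Borel condition cannot be dropped from \eqref{eq:main}. The limit of $z_j$ along a free ultrafilter is holomorphic on $\Omega$ and has positive imaginary part. It is non-constant but equals $\I$ on $\Omega_0$, so it is not of the form \eqref{eq:main}. No such condition is needed on $\Omega_0$: by Step 1 and the density of $c_{00}$ in $c_0$, every holomorphic function on $\Omega_0$ with non-negative imaginary part satisfies \eqref{eq:mainL}.
\end{remark}

The data can be read off from $q$ as follows, where $\mathbf1=(1,1,\dots)$.

\begin{corollary}\label{cor:data}
In Theorem \ref{thm:main}, we have $a=\Re q(\I\mathbf1)$ and
\[
b_j=\lim_{y\to\infty}\frac{q(\I\mathbf1+\I ye_j)}{\I y}.
\]
The measure \eqref{eq:split} is the weak-$*$ limit of $\Im q(\varphi^{-1}(r\zeta))\diff m(\zeta)$ as $r\uparrow1$.
\end{corollary}

\begin{proof}
The first two formulas follow by setting all variables but the $j$-th equal to $\I$ in \eqref{eq:main}, with dominated convergence for the second. By Lemma \ref{lem:ext}, the Fourier coefficients of the non-negative function $\zeta\mapsto\Re F_\nu(r\zeta)$ are $r^{\sum|\alpha_j|}\hat\nu(\alpha)$. This gives the last claim.
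\end{proof}

\begin{example}
Let $n=\infty$ and $w_j=p_j^{-\sigma}$, where $p_j$ is the $j$-th prime. Then $C_{w^{(N)}}$ is a twisted partial Euler product of the Riemann zeta function. The kernels $K_N$ converge for $\sigma>1/2$. For $0<\sigma\leq1/2$, they are unbounded in $L^1(\rho)$ for every Nevanlinna measure $\rho\neq0$, by Proposition \ref{prop:K}(b). Formula \eqref{eq:mainL} holds for all $\sigma>0$.\hfill$\lozenge$
\end{example}

\section{Optimality of the representation}\label{sec:5}

Let $z\in\Omega$. A Borel function $\kappa$ on $\R^n$ is a \emph{kernel at $z$} if it is integrable against every Nevanlinna measure and
\[
q(z)=a+\sum_jb_jz_j+\int_{\R^n}\kappa\diff\rho
\]
for every Herglotz-Nevanlinna function $q$ with data $(a,b,\rho)$. We write $h=-\I\,\kappa\circ\varphi^{-1}$ for its counterpart on $\T^n$, and $\rho_0$ for the Nevanlinna measure with $\varphi_*\rho_0=m$.

Let $\beta\geq0$, $\beta\neq0$, and $|c|\leq1$. The function $\I(1+cw^\beta)$ has $a=0$, $b=0$ and $\varphi_*\rho=(1+\Re c\zeta^\beta)m$. Taking $c=0,1,\I$, we find that $h\in L^1(m)$ and
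\begin{equation}\label{eq:moments}
\int h\diff m=1,\qquad\int h\,\zeta^\beta\diff m=2w^\beta,\qquad\int h\,\bar\zeta^\beta\diff m=0.
\end{equation}

The three ranges in Theorem \ref{thm:main} cannot be enlarged by a single point.

\begin{theorem}\label{thm:ranges}
Let $n=\infty$ and $z\in(\C^+)^\infty$.
\begin{itemize}
\item[(a)] The sequence $q(z^{(N)})$ converges for every Herglotz-Nevanlinna function $q$ if and only if $z\in\Omega$.
\item[(b)] If $z\in\Omega$, a kernel at $z$ exists if and only if $z\in\Omega_0$.
\item[(c)] For any Nevanlinna measure $\rho\neq0$, the kernels $K_N(z,\cdot)$ are bounded in $L^1(\rho)$ if and only if $z\in\Omega_2$.
\end{itemize}
\end{theorem}

\begin{proof}
Sufficiency is contained in Theorem \ref{thm:main} in each case. If $z\notin\Omega$, choose $j_1<j_2<\dots$ with $1-|w_{j_k}|\leq2^{-k}$, and put $\eta_k=w_{j_k}/|w_{j_k}|$. The Herglotz-Nevanlinna function
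\[
q(z')=\I\sum_{k\geq1}2^{-k}\,\frac{\eta_k+\varphi(z'_{j_k})}{\eta_k-\varphi(z'_{j_k})}
\]
satisfies $\Im q(z^{(N)})\geq\#\{k:j_k\leq N\}$, which proves (a). If there is a kernel at $z$, then $2w_j=\int h\zeta_j\diff m\to0$ by \eqref{eq:moments} and the Riemann-Lebesgue lemma. This proves (b). Statement (c) follows from Proposition \ref{prop:K}(b).
\end{proof}

We turn to the size of a kernel, measured by
\[
\mathcal N(\kappa):=\sup\Big\{\int|\kappa|\diff\rho:\ \rho\text{ is a Nevanlinna measure with }\rho(\R^n)=1\Big\}.
\]

\begin{theorem}\label{thm:size}
Let $1\leq n\leq\infty$.
\begin{itemize}
\item[(a)] For $z\in\Omega_0$, the infimum of $\mathcal N(\kappa)$ over all kernels at $z$ is $\frac{1+\|w\|}{1-\|w\|}$. If $n\geq2$ and $0<r<1$, it is not attained for $w=(-r,-r,0,\dots)$.
\item[(b)] Let $N\leq n$ be finite. Suppose that $\kappa_w$ is a kernel at $z=\varphi^{-1}(w)$ for each $w\in\D^N\times\{0\}$, and that $w\mapsto\kappa_w\in L^1(\rho_0)$ is holomorphic. Then
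\[
\max_{\eta\in\T^N}\int|\kappa_{\eta w}|\diff\rho_0\geq\int|K_N(z,\cdot)|\diff\rho_0,
\]
where $\eta w$ is the entrywise product.
\end{itemize}
\end{theorem}

By (b) and Proposition \ref{prop:K}(b), every kernel that is holomorphic in $z$ is exponentially large in $N$ somewhere on the torus $|w_1|=\dots=|w_N|=r$.

\begin{proof}
(a) The upper bound follows from Theorem \ref{thm:main}(i) as $s\downarrow\|w\|$. For $\eta\in\T\setminus\{1\}$, the function $\I(\eta+w_j)/(\eta-w_j)$ has $a=0$, $b=0$ and $\rho(\R^n)=1$. Its modulus at $z$ is therefore at most $\mathcal N(\kappa)$. The supremum over $j$ and $\eta$ gives the lower bound.

Suppose that the infimum is attained at $w=(-r,-r,0,\dots)$, and consider
\[
F(v)=\frac{2-v_1-v_2}{2+v_1+v_2}.
\]
Here $\Re F\geq0$, $F(0)=1$ and $F(w)=\frac{1+r}{1-r}$. By Corollary \ref{cor:data}, $b=0$, and the RP-measure $\nu$ of $F$ agrees with $(\Re F)\,m$ off the set $\{\zeta_1=\zeta_2=-1\}$. Since $\Re F(\zeta)>0$ for $\zeta_1\neq\zeta_2$, we have $m\ll\nu$. Now $\int|h|\diff\nu\leq F(w)=\int h\diff\nu$, so $h\geq0$ holds $\nu$-almost everywhere, and hence $m$-almost everywhere. Then $\int h\zeta_1\diff m$ and $\int h\bar\zeta_1\diff m$ are conjugate, contradicting \eqref{eq:moments}.

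(b) Expand $h_w=\sum_{\alpha\geq0}w^\alpha g_\alpha$ in $L^1(m)$. By \eqref{eq:moments}, $\int g_\alpha\zeta^\alpha\diff m$ equals $1$ for $\alpha=0$ and $2$ otherwise. Hence
\[
\int_{\T^n}h_{\eta w}(\eta\zeta)\diff m(\eta)=\sum_{\alpha\geq0}w^\alpha\bar\zeta^\alpha\int_{\T^n}g_\alpha(\xi)\xi^\alpha\diff m(\xi)=2C_w(\zeta)-1.
\]
Taking $L^1(m)$-norms in $\zeta$ proves the claim.
\end{proof}

Finally, the limit in \eqref{eq:main} cannot be removed by choosing another boundary or other measures. The obstruction is already present for bounded functions, which have no linear term. The additivity assumed below holds whenever the representing measure is unique within a class closed under addition.

\begin{theorem}\label{thm:none}
Let $n=\infty$ and let $X$ be any measurable space. Let $q\mapsto\rho_q$ be an additive map from the bounded Herglotz-Nevanlinna functions to the finite positive measures on $X$. Then there is no family of measurable functions $\kappa_z$, $z\in\Omega$, such that
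\[
q(z)=\Re q(\I\mathbf1)+\int_X\kappa_z\diff\rho_q
\]
holds, with absolute convergence, for all such $q$ and all $z\in\Omega$.
\end{theorem}

\begin{proof}
Suppose that such a family exists. Let $\omega$ be the measure assigned to the constant $2\I$, so that $\kappa_z\in L^1(\omega)$. The Herglotz-Nevanlinna functions $q_j^\pm(z)=\I\pm\varphi(z_j)$ are bounded and have sum $2\I$. Hence $\rho_{q_j^+}=f_j\omega$ with $0\leq f_j\leq1$. Consider the bounded operator
\[
T\colon L^1(\omega)\to\ell^\infty,\qquad Tg=\Big(\int_Xgf_j\diff\omega\Big)_j.
\]
It factors through the conditional expectation onto the $\sigma$-algebra generated by the $f_j$. That $\sigma$-algebra is countably generated, so the range of $T$ is separable. But $T\kappa_z=\I\mathbf1+\varphi(z)$, and these vectors fill an open ball of the non-separable space $\ell^\infty$. This is a contradiction.
\end{proof}

\end{document}
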